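\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tQ}{\mathsf{Q}}
\newcommand{\tY}{\mathsf{Y}}

\title{A Twisted Prism Surface Minimizes the Diameter in Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient first-order condition for a closed hyperbolic surface to be a local minimizer of the diameter function on Teichm\"uller space. This sharpens a one-sided criterion of Matsuda and Yamazaki. We then solve the global problem in genus \(2\). Up to isometry, exactly one surface has minimal diameter. Its Weierstrass points form a twisted triangular prism, and its diameter, \(2.22\ldots\), is the minimum of an explicit function of two variables.
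\end{abstract}

\maketitle

\section{Introduction}

Let \(\T_g\) be the Teichm\"uller space of closed oriented hyperbolic surfaces of genus \(g \ge 2\), and let \(\diam \colon \T_g \to \R_{>0}\) be the diameter function. A diameter pair of \(X \in \T_g\) is a pair \(P = \{p,q\}\) at distance \(\diam(X)\). Let \(a_1, \ldots, a_m\) be the minimizing segments from \(p\) to \(q\), with initial and terminal unit tangent vectors \(u_j\) and \(v_j\). We write \(\B(P)\) for the set of probability vectors \(\mu\) with \(\sum \mu_j u_j = 0\) and \(\sum \mu_j v_j = 0\). Each \(\mu \in \B(P)\) defines a covector \(\lambda_\mu \in T_X^* \T_g\), the first variation of the \(\mu\)-weighted length of these segments.

Bavard \cite{Bavard} proved that \(\cosh \diam(X) \ge \cot(\pi/(12g-6))/\sqrt3\), which gives \(\diam(X) > 1.85\) in genus \(2\). The minimal diameter is asymptotic to \(\log g\) by Budzinski--Curien--Petri \cite{BCP}; see also \cite{MP}. Irmer--Saha \cite{IS} studied the diameter function by Morse-theoretic methods, and Despr\'e--Gezalyan--Pouget \cite{DGP} gave algorithms for evaluating it. The Bolza surface has diameter \(\arccosh(3+2\sqrt2) = 2.448\ldots\) by Stepanyants--Beardon--Paton--Krioukov \cite{SBPK}. Matsuda--Yamazaki \cite{MY} showed that \(X\) is not a local minimizer if its diameter pairs bisect disjoint simple closed geodesics of length \(2\diam(X)\), and that this applies to the Bolza surface. To our knowledge, no minimizer had been identified in any genus.

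We first characterize the local minimizers in every genus.

\begin{thm}\label{thm:local}
For \(X \in \T_g\), the following are equivalent.
\begin{enumerate}
\item \(X\) is a local minimizer of the diameter function.
\item For every choice of one \(\mu_P \in \B(P)\) for each diameter pair \(P\), the convex hull of the covectors \(\lambda_{\mu_P}\) contains \(0\).
\item There is \(c > 0\) such that \(\diam(X') \ge \diam(X) + c\, d_{\mathrm{WP}}(X,X')^2\) for all \(X'\) near \(X\).
\end{enumerate}
\end{thm}

Here \(d_{\mathrm{WP}}\) is the Weil--Petersson distance. The criterion of \cite{MY} is the case in which (2) fails because the \(2\lambda_{\mu_P}\) are differentials of lengths of disjoint geodesics.

Our main result is global. For \(l > 0\) and \(\theta \in \R\), take a pair of pants with three cuffs of length \(2l\). Fold each cuff onto itself by a reflection whose fixed points are displaced by \((l \pm \theta)/2\) from the feet of the seams, respecting the six rotations of the pair of pants. The result is a sphere with six cone points of angle \(\pi\). We call its double cover \(X(l,\theta) \in \T_2\) a \emph{prism surface}.

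\begin{thm}\label{thm:main}
Up to isometry, exactly one closed hyperbolic surface \(X_*\) of genus \(2\) has minimal diameter. It is the prism surface \(X(l_*,\theta_*)\), where \((l_*,\theta_*)\) is the unique minimum point of the explicit function \eqref{eq:final}. The minimum value of that function is \(\cosh\diam(X_*)\), and
\[
4.67 < \cosh \diam(X_*) < 4.69, \qquad 2.222 < \diam(X_*) < 2.228.
\]
\end{thm}

We do not obtain a closed form for \((l_*,\theta_*)\). The proof is modelled on the theory of lattice coverings, where each Delaunay type contains at most one local optimum by Barnes--Dickson \cite{BD}. The sets of simultaneously minimizing segments, called \(n\)-pods in \cite{IS}, play the role of Delaunay simplices. They carry a \(4\)-cycle, and we determine enough of this cycle to compute the diameter whenever \(\cosh\diam(X) \le 4.69\). Every numerical step is the evaluation of an elementary expression at a stated point.

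\section{Second Variations at Diameter Pairs}

Let \(g_0\) be the metric of \(X\). We identify \(T_X\T_g\) with the space of trace-free self-adjoint endomorphisms \(A\) of \(TX\) satisfying the Codazzi equation \((\nabla_U A)W = (\nabla_W A)U\). For small \(A\), put \(\hat g_A = g_0((1+A)\,\cdot\,,(1+A)\,\cdot\,)\), and let \(X_A\) be the surface with the hyperbolic metric \(g_A = e^{2u}\hat g_A\). This is the chart given by harmonic Beltrami differentials, which is Weil--Petersson geodesic at the origin \cite{Ahlfors}.

Let \(a\) be a geodesic segment of positive length from \(p\) to \(q\). For small \(\zeta = (\xi,\eta) \in T_pX \oplus T_qX\), let \(L(A,\zeta)\) be the length of the \(g_A\)-geodesic near \(a\) from \(\exp_p((1+A)^{-1}\xi)\) to \(\exp_q((1+A)^{-1}\eta)\). The following lemma is a variant, with moving endpoints, of the Hessian computations in \cite{Wolf,KT}.

\begin{lem}\label{lem:hess}
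There is \(c > 0\) such that the Hessian of \(L\) at the origin, evaluated on \((A,\zeta)\), is at least \(c\|A\|^2\).
\end{lem}

\begin{proof}
Consider the line \((tA,t\zeta)\). By the Codazzi equation, \(\hat g_{tA}\) has curvature \(-1/\det(1+tA)\). Hence \(u = \dot u = 0\) and \((2-\Delta)\ddot u = \tr A^2\) at \(t = 0\). By the maximum principle, \(\ddot u > 0\) if \(A \neq 0\).

Let \(a_t\) be the corresponding geodesics, \(W\) their variation field, and \(T\) the unit tangent of \(a\). The length is \(\int e^u |(1+tA)a_t'|\,ds\). The Codazzi equation gives \(\langle (\nabla_WA)T + AW',T\rangle = \frac{d}{ds}\langle AW,T\rangle\), so the second derivative of the length is
\[
\int_a \bigl(\ddot u + |(W'+AT)^\perp|^2 + |W^\perp|^2\bigr)\,ds + \Bigl[\langle \nabla_t W + 2AW,T\rangle\Bigr]_p^q .
\]
The boundary term vanishes by our choice of endpoints, and \(\int_a \ddot u\,ds\) is a positive definite quadratic form in \(A\).
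\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We use the following facts from \cite[Section 2 and the proof of Theorem 1.1]{MY}, which hold for every \(X\). There are finitely many diameter pairs. Near a pair \(P\), the distance is the minimum of the length functions \(L_j\) of the segments \(a_j\). Write \(dL_j = \lambda_j(A) + \langle b_j,\zeta\rangle\). Then \(\min_j \langle b_j,\zeta\rangle \le -\kappa\|\zeta\|\) for some \(\kappa > 0\), and
\[
\Phi_P(A) \coloneqq \max_\zeta \min_j\, (\lambda_j(A) + \langle b_j,\zeta\rangle) = \min_{\mu \in \B(P)} \lambda_\mu(A).
\]
Finally, the one-sided derivative of \(\diam\) in the direction \(A\) is \(\Psi(A) \coloneqq \max_P \Phi_P(A)\).

By the separation theorem, (2) is equivalent to \(\Psi \ge 0\). Thus (1) implies (2). The maximum defining \(\Phi_P(A)\) is attained at some \(\zeta = O(\|A\|)\). Taylor's formula at \((A,\zeta)\) and Lemma \ref{lem:hess} therefore give
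\[
\diam(X_A) \ge \diam(X) + \Psi(A) + c\|A\|^2
\]
for some \(c > 0\) and all small \(A\). Hence (2) implies (3), which implies (1).
\end{proof}

Write \(X = \bbH^2/\Gamma\), where the marking identifies \(\Gamma\) with a fixed group. For \(\gamma \in \Gamma\) and a finite set \(\sigma \subset \Gamma\), put
\[
L_\gamma(p,q) = d_{\bbH^2}(p,\gamma q), \qquad r_\sigma(X) = \inf_{p,q \in \bbH^2}\, \max_{\gamma \in \sigma} L_\gamma(p,q).
\]
By Wolpert \cite{Wolpert}, two points of \(\T_g\) are joined by a unique Weil--Petersson geodesic, and lengths of closed geodesics are strictly convex along it. Convexity on \(\T_g\) always refers to these geodesics.

\begin{prp}\label{prp:convex}
If \(|\sigma| \ge 3\) and no three elements of \(\sigma\) lie in a coset of a cyclic subgroup, then \(r_\sigma\) is strictly convex.
\end{prp}

\begin{proof}
For a probability vector \(\mu\), put \(E_\mu = \min_{p,q} \sum \mu_\gamma L_\gamma^2\). The functions \(L_\gamma^2\) are convex in \((p,q)\), so Lagrange multipliers give \(r_\sigma^2 = \max_\mu E_\mu\). It suffices to show that every nonzero \(E_\mu\) is strictly convex. If \(\mu\) has two nonzero entries, \(E_\mu\) is a multiple of the squared length of a closed geodesic. If it has more, the minimum over \((p,q)\) is unique and nondegenerate, and \(E_\mu\) has positive Hessian by Lemma \ref{lem:hess}; compare \cite{KT}.
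\end{proof}

\section{Theta Graphs in Genus Two}

From now on \(g = 2\). The quotient of \(X\) by the hyperelliptic involution is a sphere with six cone points of angle \(\pi\). An \emph{arc} is a simple geodesic on this sphere joining two distinct cone points. Arcs correspond to nonseparating simple closed geodesics of \(X\), of twice their length \cite{HS}. We denote the length of an arc \(e\) by \(|e|\), and \emph{in formulas the letter \(e\) stands for \(\cosh|e|\)}. Triangles and quadrilaterals are bounded by arcs and have no interior cone points.

We need four standard trigonometric facts; see \cite{Buser,Goldman}. Two arcs \(a\), \(b\) meeting only at one endpoint span two triangles. We call their third sides \(e\), \(e'\) \emph{flips} of each other. If \(\ell\) is the length of the separating geodesic of \(X\) surrounding \(a \cup b\), then
\begin{equation}\label{eq:flip}
e + e' = 2ab, \qquad \cosh^2(\ell/4) = 1 + ee' - a^2 - b^2 .
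\end{equation}
If a quadrilateral has consecutive sides \(a,b,c,d\) and diagonals \(e,f\), and \(h\) is the arc disjoint from it, then
\begin{equation}\label{eq:ptolemy}
ef = ac + bd + h.
\end{equation}
Three disjoint arcs \(c_1,c_2,e\) cut the sphere into a pair of pants. An arc \(f\) from \(c_1\) to \(c_2\) in this pair of pants, whose ends are displaced by \(u_1,u_2\) from the feet of the seam, satisfies
\begin{equation}\label{eq:seam}
f = \varsigma \cosh u_1 \cosh u_2 + \sinh u_1 \sinh u_2 \ge \varsigma, \qquad
\varsigma \coloneqq \frac{e + c_1c_2}{\sinh|c_1|\sinh|c_2|} \ge \frac{e+c_1c_2}{c_1c_2-1}.
\end{equation}
Finally, if \(e' \neq e\) is also disjoint from \(c_1 \cup c_2\) and has \(k\) interior crossings with \(e\), then
\begin{equation}\label{eq:cross}
(e-1)\Bigl(\cosh\frac{|e'|}{k+1} - 1\Bigr) \ge 4c_1c_2 .
\end{equation}
Indeed, each of the \(k+1\) pieces of \(e'\) is at least as long as the shortest perpendicular from the cuff \(e\) to itself. Its length \(h\) satisfies \((e^2-1)\sinh^2(h/2) = c_1^2+c_2^2+2c_1c_2e\).

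\subsection*{Theta graphs and their figures}
A finite set \(\sigma \subset \Gamma\) is a \emph{theta graph} if there are paths from \(p\) to \(\gamma q\), \(\gamma \in \sigma\), that project to an embedded graph in \(X\) with two vertices. The triples in \(\sigma\) determine the counterclockwise orders at \(p\) and \(q\), which we write as \((\,\cdot \mid \cdot\,)\). Hence \(\sigma\) determines the graph up to isotopy \cite{Lad}.

The theta graphs are the simplices of a complex \(\K\), on which \(\Gamma^2\) acts by left and right multiplication. Vertices have stabilizers isomorphic to \(\Gamma\), edges have cyclic stabilizers, and all other stabilizers are trivial. Minimizing segments with common endpoints do not cross. The sets of elements that simultaneously minimize \(L_\gamma(p,q)\) for some \((p,q)\) therefore form a subcomplex \(\D_X \subset \K\). We have \(r_\sigma(X) \le \diam(X)\) for \(\sigma \in \D_X\).

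An edge \(\{i,j\}\) of \(\sigma\) gives a simple closed curve. If it is nonseparating, it gives an arc of length at most \(r_\sigma\). These arcs form the \emph{figure} of \(\sigma\). A triple \((012 \mid 012)\) fills a one-holed torus, and its figure is a triangle. A triple \((012 \mid 210)\) fills a pair of pants, and its curves are disjoint. The curves of two disjoint edges cross at \(p\), or at \(q\), exactly when they are interlaced there. These rules give the following figures, of which the first three have four paths.

\begin{itemize}
\item \emph{Type \(\tQ\):} orders \((0123 \mid 0123)\), complement an annulus. The figure is a quadrilateral with both diagonals, the arc \(\{i,j\}\) joining its \(i\)th and \(j\)th vertices.
\item \emph{Type \(\tY\):} orders \((0123 \mid 1023)\), complement an annulus bounded by a bigon and a hexagon. The figure \(\tY(ww';m,m')\) consists of two triangles \(ww'm\), \(ww'm'\) on the two sides of the \emph{hinge} \(\{2,3\} = ww'\), and the \emph{core} \(\{0,1\}\), which is disjoint from them. Here \(\{0,3\} = wm\), \(\{1,2\} = wm'\), \(\{0,2\} = w'm\) and \(\{1,3\} = w'm'\).
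\item \emph{Type \(\tP\):} orders \((0123 \mid 3210)\), complement two annuli, each joining opposite bigons. The annuli give disjoint arcs \(c_1,c_2\). The arcs \(e = \{0,2\}\) and \(e' = \{1,3\}\) join the two remaining cone points, called the \emph{ends}, and form a simple loop separating \(c_1\) from \(c_2\).
\end{itemize}

A theta graph with five paths is \emph{filling} if its complement is a disk, necessarily a decagon. Its elements then span a unimodular simplex in \(H_1(X;\R) \cong \R^4\), and we orient it accordingly. Apart from \((01234 \mid 01234)\), whose facets all have type \(\tQ\), there are two types.

\begin{itemize}
\item \emph{Wheel:} orders \((01234 \mid 03142)\), possibly with \(p\) and \(q\) exchanged. The five \emph{spokes} \(\{i,i+1\}\) issue from one cone point, the \emph{center}. The five \emph{rim} arcs \(\{i,i+2\}\) complete consecutive spokes to triangles. All facets have type \(\tY\).
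\item \emph{Type \(\tN\):} orders \((04123 \mid 01243)\). The figure is a quadrilateral with both diagonals, together with two disjoint triangles, the \emph{ears}, attached to the opposite sides \(\{1,2\}\) and \(\{3,0\}\). One facet has type \(\tQ\). The other four have type \(\tY\), their triangles being an ear and an adjacent half of the quadrilateral.
\end{itemize}

Suppose that a filling simplex has a facet of type \(\tY\). Its \emph{pivot} is the following end of the hinge. For a wheel it is the center. For type \(\tN\) it is the end joined by a diagonal to the vertex of the quadrilateral that lies on the core. The two \emph{sides} of a facet are those of the hyperplane it spans in \(H_1(X;\R)\).

\begin{lem}\label{lem:cofaces}
Let \(\tau\) be a \(3\)-simplex of \(\K\).
\begin{enumerate}
\item If \(\tau\) has type \(\tY\), each wheel or \(\tN\)-figure having the figure of \(\tau\) as a facet belongs to exactly one simplex containing \(\tau\). Two such simplices lie on the same side of \(\tau\) exactly when their pivots agree.
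\item Any other \(4\)-simplex containing such a \(\tau\) contains one of the following: a separating edge; a triangle obtained from a triangle of \(\tau\) by flipping one side; a simplex of type \(\tP\) for which three disjoint arcs of \(\tau\) serve as \(c_1,c_2,e\).
\item If \(\tau\) has type \(\tQ\), each \(\tN\)-figure with this quadrilateral belongs to exactly two simplices containing \(\tau\). The two sides of \(\tau\) correspond to the two pairs of opposite sides that can carry the ears.
\end{enumerate}
\end{lem}

\begin{proof}
The new simplex is filling exactly when the new path crosses the annulus, and the direction of crossing determines the side. Such a path is determined by its two corners up to Dehn twists in the annulus. These act on figures as half twists.

In (1) there are six choices of corners. Those using the \(p\)-corner of the bigon give \((04123 \mid 10243)\), \((04123 \mid 10423)\) and \((04123 \mid 10234)\). These are a wheel and two \(\tN\)-figures whose quadrilaterals contain \(m\) and \(m'\) respectively, all with pivot \(w\). Exchanging \(p\) and \(q\) gives the three choices with pivot \(w'\). Half twists act simply transitively on the figures of each of these six kinds.

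In (3), four choices of corners give type \(\tN\). The two in one direction give ears on \(\{1,2\}\), \(\{3,0\}\), and the other two give ears on \(\{0,1\}\), \(\{2,3\}\). Half twists act simply transitively on the figures of each of these two kinds.

In (2), the new path cuts off a disk along three or five sides of the hexagon, whose sides are \(1,2,3,0,2,3\). With three sides, the four paths around the disk lie in a one-holed torus. Their figure consists of a triangle of \(\tau\) and the flip of one side. With five sides, the new path forms a second bigon with the remaining side \(i\). This creates a separating edge if \(i \in \{0,1\}\), and a simplex of type \(\tP\) containing \(\{0,1,i\}\) otherwise.
\end{proof}

\subsection*{Metric relations}
Suppose that two paths of a theta graph are geodesics of the same length \(L\). Let \(\varphi\) and \(\psi\) be the counterclockwise angles from the first to the second at \(p\) and \(q\). Multiplying two translations and two rotations, we find that their arc is
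\begin{equation}\label{eq:angles}
e = \cosh L \sin\tfrac\varphi2 \sin\tfrac\psi2 + \cos\tfrac\varphi2\cos\tfrac\psi2 .
\end{equation}

\begin{lem}\label{lem:obtuse}
Suppose that three minimizing segments of length \(L\) have as their figure a triangle with sides \(a,b,e'\), and let \(e\) be the flip of \(e'\). Then
\[
e' + \tfrac12(\cosh L - 1)(e'-e) \le \cosh L .
\]
\end{lem}

\begin{proof}
Let \((\varphi_1,\psi_1)\), \((\varphi_2,\psi_2)\) and their sum be the angles belonging to \(a\), \(b\) and \(e'\). Put \(h(\varphi,\psi) = \cosh L \sin\frac\varphi2\sin\frac\psi2 - \cos\frac\varphi2\cos\frac\psi2\). Follow the third segment, return along the second, and follow the first. This path from \(p\) to \(q\) has angles \(\psi_2\) and \(\varphi_1\) on the same side. Its geodesic representative has length \(L'\), where
\[
\cosh L' = \cosh L + 4\sinh^2 L\, \sin\tfrac{\varphi_1}2 \sin\tfrac{\psi_2}2\, h(\varphi_1,\psi_2).
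\]
Since \(L' \ge L\), we have \(h(\varphi_1,\psi_2) \ge 0\), and likewise \(h(\varphi_2,\psi_1) \ge 0\). Put \(\kappa = \cos\frac{\varphi_1+\varphi_2}2\cos\frac{\psi_1+\psi_2}2\). Expanding \eqref{eq:angles} gives
\[
\tfrac12(e'-e) = e' - ab = \kappa - h(\varphi_1,\psi_2)\,h(\varphi_2,\psi_1) \le \kappa .
\]
It also gives \(e' \le (1-\kappa)\cosh L + \kappa\), and the lemma follows.
\end{proof}

Lift the elements of \(\Gamma\) to \(\mathrm{SL}_2(\R)\). They become unit vectors in \(M_2(\R) \cong \R^{2,2}\), with the determinant as quadratic form. Then \(\langle\gamma_i,\gamma_j\rangle = \frac12\tr(\gamma_i\gamma_j^{-1})\) is the arc \(\{i,j\}\) up to sign. The product of the three entries of a triple is positive for a one-holed torus and negative for a pair of pants \cite{Goldman}. These two kinds of triples span subspaces of signatures \((1,2)\) and \((2,1)\), so wheels and simplices of type \(\tN\) span \(\R^{2,2}\).

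The points \((p,q) \in \bbH^2 \times \bbH^2\) correspond to the positive planes \(\Pi \subset \R^{2,2}\). If \(\gamma^+\) and \(\gamma^-\) are the components of \(\gamma\) in \(\Pi\) and \(\Pi^\perp\), their Euclidean norms satisfy
\[
\cosh L_\gamma(p,q) = 2|\gamma^+|^2 - 1 = 2|\gamma^-|^2+1.
\]
For these simplices, \(r_\sigma\) therefore depends only on the Gram matrix \(G\), and hence only on the figure:
\begin{equation}\label{eq:R}
\cosh r_\sigma = R(G) \coloneqq \min_\Pi \max_i\, (2|\gamma_i^+|^2-1).
\end{equation}

Let \(E_i \pm O_i\) be elements of \(\sigma\) up to sign, and put \(\xi = \sum n_iE_i\) and \(\eta = \sum n_i'O_i\). Suppose that \(\mu_i > 0\), \(\sum n_i^2/\mu_i \le 1\) and \(\sum n_i'^2/\mu_i \le 1\). The Cauchy--Schwarz inequality gives \(|\xi^\pm|^2 + |\eta^\pm|^2 \le \sum\mu_i(|E_i^\pm|^2+|O_i^\pm|^2)\). By the parallelogram law,
\begin{equation}\label{eq:bessel}
-\frac{\cosh r_\sigma-1}2\sum\mu_i \le \langle\xi,\xi\rangle + \langle\eta,\eta\rangle \le \frac{\cosh r_\sigma+1}2\sum\mu_i .
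\end{equation}

\section{Cycles of Theta Graphs}

Chains are taken modulo \(\Gamma^2\), and cochains are \(\Gamma^2\)-invariant.

\begin{prp}\label{prp:upper}
Let \(Z\) be a nonempty finite sum of positively oriented filling simplices. If \(\partial Z = 0\), then \(\diam(X) \le \max_{\sigma \in Z} r_\sigma(X)\) for every \(X \in \T_2\).
\end{prp}

\begin{proof}
Fix \(t > \max r_\sigma(X)\), and let \(K \subset \K\) be the invariant subcomplex generated by \(Z\). For \(\tau \in K\), the set \(U_\tau = \bigcap_{\gamma\in\tau}\{L_\gamma < t\}\) is convex and nonempty. Put \(M = (\bigcup_\tau |\tau| \times U_\tau)/\Gamma^2\). The fibers of \(M \to |K|/\Gamma^2\) have the homotopy type of a surface over vertices and of a circle over edges, and are contractible elsewhere. The part of \(M\) over the \(1\)-skeleton thus has no homology above degree \(2\), and \(Z\) lifts to a class in \(H_4(M)\).

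There are two maps from \(M\) to the torus \(H_1(X;\R)/H_1(X;\Z)\). The first extends \(\gamma \mapsto [\gamma]\) linearly over \(|K|\), and it sends \(Z\) to a class of positive volume. The second is the Abel--Jacobi map \((p,q) \mapsto p-q\). Their lifts to \(H_1(X;\R)\) are equivariant for the same homomorphism on \(\Gamma^2\), so the maps are homotopic. The second factors through the open set \(\{d_X < t\} \subset X \times X\). This set therefore has nonzero \(H_4\), so it is all of \(X \times X\).
\end{proof}

Triangulate \(X \times X\), lift the triangulation, and label each vertex \((p,q)\) equivariantly by an element minimizing \(L_\gamma(p,q)\). For a sufficiently fine mesh this is a simplicial map to \(\D_X\). We call the image \(z_X\) of the fundamental cycle a \emph{Delaunay cycle}. For \(X'\) near \(X\), we have \(\D_{X'} \subset \D_X\), and the two labelings are contiguous in \(\D_X\). Hence the homology class of \(z_X\) in \(\K\) does not depend on \(X\).

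A \emph{pyramid} is a simplex of type \(\tP\) together with a fifth path crossing one of its two annuli.

\begin{prp}\label{prp:wheel}
Let \(w\) be a cone point. Either \(z_X\) contains a wheel with center \(w\), or there is a simplex of type \(\tP\) with an end at \(w\) that has a pyramid in \(\D_X\) across each of its two annuli.
\end{prp}

\begin{proof}
Let \(\omega\) be the \(4\)-cochain equal to \(1\) on positively oriented wheels with center \(w\), and to \(0\) on simplices that are not such wheels. We first compute \(\delta\omega\).

Let a \(5\)-simplex contain a wheel \(\sigma\) with center \(w\). The sixth path is a diagonal of the decagon, cutting off three or five sides. By Lemma \ref{lem:cofaces}, a second wheel with center \(w\) in this simplex arises by twisting one path of \(\sigma\) about the core of the opposite facet. The old and new paths are disjoint only for a single twist, in either direction. These ten twists produce exactly the ten diagonals of the first kind. The two wheels then lie on the same side of their common facet, so \(\delta\omega = 0\) on such a simplex.

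The five diagonals of the second kind are equivalent under rotation of \(\sigma\). To describe them, add to a simplex \(\{0,1,2,3\}\) of type \(\tP\) two paths \(a\), \(b\), one across each annulus. Dehn twists in the annuli and a homeomorphism inducing \(i \mapsto i+1\) act transitively on such pairs. We may thus assume that the orders are \((0a1b23 \mid 3a210b)\). The complement consists of two hexagons, and omitting \(1\) or \(3\) leaves a wheel. So this is the configuration sought.

The common facet of these two wheels has hinge \(\{0,2\}\). They lie on opposite sides of it, since \([\gamma_1]+[\gamma_3] = [\gamma_0]+[\gamma_2]\). Hence their centers are the two ends, and they occur in the boundary with the same sign. The homeomorphisms above preserve the orientation of \(H_1\) and change the ordering \([0,1,2,3,a,b]\) by even permutations. Thus, if \(w\) is an end, \(\delta\omega[0,1,2,3,a,b]\) is a sign independent of \(a\) and \(b\).

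For each simplex of type \(\tP\) with an end at \(w\), select one annulus. Let \(\kappa\) be the cochain that takes a constant value \(\pm1\) on the pyramids \([0,1,2,3,a]\) across the selected annulus. With the appropriate signs, \(\omega-\kappa\) is a cocycle. Changing the selection changes it by a coboundary. The integer \(n = (\omega-\kappa)(z_X)\) is therefore independent of \(X\) and of the selection. It is independent of \(w\) as well, since mapping classes permute the cone points transitively. If the second alternative of the proposition fails, we can select the annuli so that \(\kappa(z_X) = 0\). It remains to show that \(n \neq 0\).

Let \(X\) be the regular decagon with angles \(2\pi/5\) and opposite sides identified. Let \(w\) be its center and \(V_1,V_2\) its two vertex classes. The rotation of order \(5\) acts freely on \(X \times X\) away from the nine pairs formed by \(w,V_1,V_2\). It preserves no simplex of type \(\tP\), since it preserves no simple closed geodesic. Choose the annuli invariantly, and choose the triangulation and labels invariantly outside small balls about the nine pairs. The complement of the balls then contributes a multiple of \(5\) to \(n\).

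The diagonal pairs contribute nothing. Neither do \((V_1,V_2)\) and \((V_2,V_1)\), whose minimizing segments have orders \((01234 \mid 01234)\). The five radii from \(w\) to \(V_i\) form a wheel with center \(w\). In suitable coordinates the gradients of their lengths are \((e^{2\pi ij/5},e^{4\pi ij/5}) \in \mathbb C^2\). These vectors span a simplex with the origin in its interior, so the ball contributes \(\pm1\). The four such balls are permuted by the hyperelliptic involution and the exchange of factors. Both preserve the orientations of \(X \times X\) and \(H_1\). Hence \(n \equiv \pm4 \pmod 5\).
\end{proof}

\section{Estimates for Wheels}

Consider a wheel \(\sigma\) with center \(w\) and consecutive rim vertices \(m_j\), \(j \in \Z/5\). Put \(s_j = wm_j\) and \(\rho_j = m_{j+2}m_{j+3}\), and let \(\Sigma = \sum_j(s_j+\rho_j)\). We may choose the numbering and signs so that
\[
\langle\gamma_{j+2},\gamma_{j+3}\rangle = -s_j, \qquad \langle\gamma_{j-1},\gamma_{j+1}\rangle = \rho_j .
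\]
For \(J \subset \Z/5\), let \(\G(J)\) be the following drawing of the complete graph on the cone points. It consists of the wheel and five arcs \(m_{j-1}m_{j+1}\). Such an arc crosses the spoke \(s_j\) and no other arc of the wheel if \(j \in J\), and it lies in the pentagon bounded by the rim otherwise.

\begin{prp}\label{prp:est}
Suppose that \(\cosh r_\sigma \le 4.69\). Then:
\begin{enumerate}
\item \(1.67 < s_j < 4.27\) and \(\rho_j < 3.9\).
\item Any two spokes span a triangle containing at least three of the five sectors at \(w\), and its third side exceeds \(4.44\).
\item \(\frac12(s_1+s_4+\rho_2+\rho_3) \le \sqrt{5.69\,(4.69-\rho_0)} + \sqrt{3.69\,(4.69-s_0)}\).
\item \(\Sigma < 26.22\).
\end{enumerate}
Moreover, on any surface, the average of \(\Sigma\) exceeds \(26.29\) over each of the following families:
\begin{enumerate}
\item[(5)] the two wheels with centers \(m_1,m_4\) in \(\G(\{0\})\);
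\item[(6)] the five wheels with centers \(m_j\) in \(\G(\emptyset)\).
\end{enumerate}
\end{prp}

\begin{proof}
Put \(E_i = \frac12(\gamma_i+\gamma_{-i})\) and \(O_i = \frac12(\gamma_i-\gamma_{-i})\) for \(i = 0,1,2\). The left side of (3) is \(-2\langle O_1,O_2\rangle\). Since \(2\langle E_1,E_1\rangle = 1+\rho_0\) and \(2\langle E_2,E_2\rangle = 1-s_0\), the optimal plane satisfies
\[
2|O_1^+|^2 \le 4.69-\rho_0, \quad 2|O_2^+|^2 \le 5.69, \quad 2|O_1^-|^2 \le 3.69, \quad 2|O_2^-|^2 \le 4.69-s_0 .
\]
This gives (3). The circulant matrix with first row \((0,-1,1,1,-1)\) has norm \(\sqrt5\). Pairing it with the Gram matrix gives \(2\Sigma \le 5\sqrt5\cosh r_\sigma\), and hence (4).

The average in (6) is convex and invariant under a rotation of order \(5\) whose fixed point, the regular decagon surface, is isolated. It is therefore minimal at that surface. With \(\phi = (1+\sqrt5)/2\), the spokes, rim arcs and diagonals there are \(\phi^2\), \(\phi+\frac12\) and \(\frac32\phi^2\). The minimum is \(6\phi^2+5\phi+\frac52 > 26.29\).

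The remaining assertions take three steps.

\emph{Step 1: linear inequalities.}
In this step \(s_1,s_2,\rho_1,\rho_2\) denote the averages over the indices \(\pm1\) or \(\pm2\). In \eqref{eq:bessel} we have
\begin{align*}
\langle\xi,\xi\rangle+\langle\eta,\eta\rangle
={}& n_0^2 + \tfrac12(n_1^2+n_2^2+n_1'^2+n_2'^2) + \tfrac12(n_2'^2-n_2^2)s_0 + (n_1'n_2'+n_1n_2)s_1 \\
&+ 2n_0n_1s_2 + \tfrac12(n_1^2-n_1'^2)\rho_0 + 2n_0n_2\rho_1 + (n_1'n_2'-n_1n_2)\rho_2 .
\end{align*}
We obtain upper bounds for four linear forms \(F_i\). The last uses the left inequality in \eqref{eq:bessel}.
\[
\begin{array}{c|c|c|c|c}
 & (n_0,n_1,n_2;n_1',n_2') & \mu & \text{coefficients of } s_0,s_1,s_2,\rho_0,\rho_1,\rho_2 & F_i \le \\ \hline
F_1 & (6,9,5;5,18) & (83,163,383) & 149.5,\ 135,\ 108,\ 28,\ 60,\ 45 & 1526.01\\
F_2 & (6,10,3;8,9) & (93,186,124) & 36,\ 102,\ 120,\ 18,\ 36,\ 42 & 983.54\\
F_3 & (8,11,2;8,10) & (146,227,140) & 48,\ 102,\ 176,\ 28.5,\ 32,\ 58 & 1250.99\\
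F_4 & (3,-1,-7;9,-4) & (26,103,77) & 16.5,\ 29,\ 6,\ 40,\ 42,\ 43 & 462.57
\end{array}
\]

\emph{Step 2: symmetric surfaces.}
Let \(d_3\) and \(d_4\) be the third sides in (2) for the spokes \(s_1,s_4\) and \(s_2,s_3\), respectively. Let \(\Sigma'\) be the average in (5). Each function \(H\) in the table of Step 3 is a positive combination of arcs, invariant under the reflection \(m_j \mapsto m_{-j}\). By convexity, \(H\) does not increase when we pass to the midpoint of a surface and its mirror image. It thus suffices to bound \(H\) from below when the reflection is an isometry.

The mirror then consists of \(s_0\) and a second arc \(s_0^*\), which bound a right-angled bigon containing \(m_1m_2\). Put \(\beta = \sinh(|s_0|/2)\) and \(\alpha = \sinh(|s_0^*|/2)\). Slit the bigon along \(m_1m_2\). The perpendiculars from the slit to \(s_0^*\) and \(s_0\) cut it into two congruent right-angled pentagons. Hence \(\rho_1 = \alpha\beta\), and the hyperbolic sines of the two perpendiculars are \(\sqrt{1+\beta^2}/\sinh|\rho_1|\) and \(\sqrt{1+\alpha^2}/\sinh|\rho_1|\).

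Let \(u\) be the signed distance from the foot of the first perpendicular to \(m_2\), and put
\[
(x,y,z) = \bigl(\cosh u,\ \cosh(|\rho_1|-u),\ \cosh(|\rho_1|+u)\bigr)/\sinh|\rho_1| .
\]
Then
\begin{equation}\label{eq:param}
z = \frac{1+x^2}{y}, \qquad \alpha = \frac{y+z}{2\beta x}.
\end{equation}
Use hyperboloid coordinates centered at \(w\), with the mirror arcs as axes. The spatial coordinates of \(m_1\) are \((\sqrt{1+\beta^2}\,z,\sqrt{1+\alpha^2}\,x)\), and those of \(m_2\) are \((\sqrt{1+\beta^2}\,x,\sqrt{1+\alpha^2}\,y)\). Centering at \(m_0\) exchanges \(y\) and \(z\). It follows that
\begin{gather*}
s_0 = 1+2\beta^2, \qquad s_1 = \beta z+\alpha x, \qquad s_2 = \alpha y+\beta x,\\
\rho_0 = 1+2(1+\beta^2)x^2, \qquad \rho_1 = \alpha\beta, \qquad \rho_2 = \beta y+\alpha x,\\
d_3 = 1+2(1+\beta^2)z^2, \qquad d_4 = 1+2(1+\alpha^2)y^2,\\
\Sigma' = 2s_1+s_2+\rho_0+\rho_1+2\rho_2 + (\alpha z+\beta x) + \bigl(\alpha\beta+2(1+\beta^2)xy\bigr) + \bigl(1+2(1+\alpha^2)x^2\bigr).
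\end{gather*}
The last three terms are the arcs \(m_0m_3\), \(m_1m_3\) and \(m_1m_4\) of \(\G(\{0\})\).

\emph{Step 3: lower bounds.}
By \eqref{eq:param}, each \(H\) is a Laurent polynomial in \(\beta,x,y\) with positive coefficients. It contains the monomials \(\beta x\), \(\beta y\) and \(\beta/y\). Fix a point at which each of these three terms is at least \(T\). Suppose that the entries of the gradient \(\nabla H\) there, with respect to \((\log\beta,\log x,\log y)\), have modulus at most \(\varepsilon < 2T/3\). Then
\[
\inf H \ge H(\text{point}) - 3.5\,\varepsilon^2/T .
\]
To see this, bound all other terms by their tangent planes in logarithmic coordinates. Expand \(\nabla H\) in the exponent vectors of the three monomials. The coefficients \(g_i\) satisfy \(|g_i| < T\) and \(\sum g_i^2 \le 3.5\,\varepsilon^2\). Now use \(T(e^h-1-h)+g_ih \ge -g_i^2/T\) for \(h \in \R\).

Direct evaluation gives the following table, in which \(H\) and \(\nabla H\) are rounded.
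\[
\begin{array}{l|c|r|c|r|r}
H & (\beta,x,y) & H(\text{point}) & \nabla H & T & \inf H > \\ \hline
F_1-149.5s_0 & (1.21,0.51,1.01) & 889.59 & (0.6,4.4,-1.9) & 54 & 888.3\\
F_2+320s_0 & (0.58,0.62,0.81) & 1522.33 & (-0.8,-3.7,-0.2) & 19 & 1519.7\\
F_4-40\rho_0 & (0.83,0.67,1.08) & 308.45 & (0.5,0.3,-0.7) & 3 & 307.6\\
F_3+92d_3 & (0.93,0.525,1.315) & 1660.40 & (3.5,0.3,-3.4) & 70 & 1659.7\\
F_1+100d_4 & (1.03,0.67,0.625) & 2038.67 & (2.0,-1.5,2.0) & 28 & 2038.0\\
\Sigma' & (1.3,0.41,0.99) & 26.57 & (0.05,0.07,-0.08) & 1 & 26.5
\end{array}
\]
Together with Step 1, the rows give \(s_0 < 4.27\), \(s_0 > 1.67\), \(\rho_0 < 3.9\), \(d_3 > 4.44\), \(d_4 > 5.1\), and (5). Rotating the indices proves (1) and (2).
\end{proof}

\section{Surfaces of Small Diameter}

Throughout this section we assume that \(\cosh\diam(X) \le 4.69\), and we fix a Delaunay cycle \(z_X\). Every arc of a simplex of \(\D_X\) is at most \(4.69\), and every wheel in \(\D_X\) satisfies Proposition \ref{prp:est}. The first lemma adapts the area argument of \cite{Bavard}.

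\begin{lem}\label{lem:sep}
The length \(\ell\) of a separating simple closed geodesic satisfies \(\cosh^2(\ell/4) > 4.3\). In particular, \(\D_X\) has no separating edges.
\end{lem}

\begin{proof}
Let \(h\) be the largest distance from the boundary in one of the two complementary one-holed tori. The cut locus of the boundary has at most three edges. Perpendiculars from its vertices divide the torus into at most six quadrilaterals. One with base \(b\) has area at most \(2\arctan(\sinh h\tanh(b/2))\), which is concave in \(b\). The total area is \(2\pi\), so \(\sinh h\tanh(\ell/12) \ge 1/\sqrt3\). For one of the tori, \(h \le \diam(X)/2\). This gives \(\ell > 5.44 > 2\diam(X)\), and both assertions follow.
\end{proof}

\begin{lem}\label{lem:six}
Every cone point is the center of a wheel in \(z_X\).
\end{lem}

\begin{proof}
Suppose that \(w\) is not. Take the simplex of type \(\tP\) given by Proposition \ref{prp:wheel}, with arcs \(c_1 = xx'\), \(c_2 = yy'\) and \(e \le e' \le 4.69\).

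The complement of one pyramid consists of a hexagon and an annulus about \(c_1\) bounded by two bigons. By \eqref{eq:angles}, each bigon has angle sum at least \(4\arcsin\sqrt{(c_1+1)/5.69}\). The regular hexagon has the largest area for a given perimeter \cite{Bezdek}, so the hexagon has angle sum at least \(12\arcsin\sqrt{1.5/5.69}\). All these angles add up to \(4\pi\), whence \(c_1 < 1.72\). The other pyramid gives \(c_2 < 1.72\).

Call an arc short if it is less than \(1.72\). Its closed geodesic has length less than \(2.28\) and a collar of half-width greater than \(0.66\) \cite{Buser}. Two such geodesics therefore cannot meet twice. They cannot meet once either, by \eqref{eq:flip} and Lemma \ref{lem:sep}. So distinct short arcs are disjoint. If \(x\) were not the center of a wheel in \(z_X\), there would be two disjoint short arcs avoiding \(x\). One would be \(c_2\), and the other would be disjoint from \(c_1 \cup c_2\), contrary to \eqref{eq:cross}. Thus \(x\), and likewise \(x'\), is the center of a wheel. We obtain four spokes \(xy\), \(xy'\), \(x'y\), \(x'y'\), all less than \(4.27\).

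Their interiors avoid \(c_1 \cup c_2\), since \(4 \cdot 0.66 > \arccosh 4.27\). Each spoke is therefore disjoint from a unique arc \(f\) avoiding \(c_1 \cup c_2\), and we say that it belongs to \(f\). By \eqref{eq:seam}, \(f < 5.41\). If \(f \neq e,e'\), then \(f\) crosses \(e\) or \(e'\), and \eqref{eq:cross} gives \(f > 7\). Hence each spoke belongs to \(e\) or \(e'\). Note also that \eqref{eq:cross} gives \(e' \ge 1+2\sqrt{c_1c_2}\) and \(e \ge 1+c_1c_2\).

Suppose that two spokes belong to \(e'\). They have different ends on, say, \(c_1\), so one of them has \(|u_1| \ge |c_1|/2\) in \eqref{eq:seam}. Its square is at least
\[
\varsigma^2\cosh^2u_1 - \sinh^2u_1 \ge \frac{(1+\sqrt{c_1c_2})^4}{2(c_1-1)(c_2^2-1)} - \frac{c_1-1}2 > 19 .
\]
Otherwise three spokes belong to \(e\), and two of these have no common end. For one of the two, \(\cosh u_1\cosh u_2 \ge \cosh\frac{|c_1|}2\cosh\frac{|c_2|}2\). This spoke is at least
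\[
1+(\varsigma-1)\cosh u_1\cosh u_2 \ge 1+\frac{1+2c_1c_2}{2\sqrt{(c_1-1)(c_2-1)}} - \frac{\sqrt{(c_1+1)(c_2+1)}}2 > 4.4 .
\]
In both displays the middle expression decreases in \(c_1,c_2 \in (1,1.72]\) and was evaluated at \(1.72\). Both conclusions contradict the bound \(4.27\).
\end{proof}

\begin{lem}\label{lem:unique}
Any two cone points are joined by exactly one arc less than \(4.27\).
\end{lem}

\begin{proof}
The spokes give existence. Among the pairs joined by two such arcs, choose one whose shortest path \(e\) is as short as possible. Every arc shorter than \(e\) is then a spoke at both of its ends.

Cut the sphere along \(e\). In the resulting disk, let \(e'\) be a shortest path between the ends of \(e\) that is not homotopic into the boundary in the orbifold sense. We have \(e' < 4.27\): follow a second arc until it first meets \(e\) again, and continue along \(e\). The path \(e'\) avoids the interior cone points, where a geodesic would turn back. It is also simple. Indeed, suppose that \(e' = f_1f_2f_3\) with \(f_2\) a loop. Then \(f_1f_3\) and \(f_1f_2^{-1}f_3\) can be shortened below \(e'\), so they are homotopic into the boundary, and hence so is \(e'\).

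Suppose that \(e \cup e'\) has two cone points on each side, joined by arcs \(c_1\) and \(c_2\). By \eqref{eq:cross}, \(4c_1c_2 < 3.27(e-1)\). Thus \(c_i < e\), and so \(c_i > 1.67\). This is impossible, since \(4 \cdot 1.67^2 > 3.27^2\).

Otherwise one side contains a single cone point, and \(e,e'\) are the third sides of the triangles spanned by two arcs \(a \ge b\). If \(a < e\), both arcs are spokes at their common end, contrary to Proposition \ref{prp:est}(2). So \(a \ge e\). By \eqref{eq:flip} and Lemma \ref{lem:sep}, \((e-1)(e'-1) > 4.3\), whence \(e > 2.31\). Now \(2ab < a+4.27\) gives \(b < 1.43\). Then \(b\) is a spoke, contrary to Proposition \ref{prp:est}(1).
\end{proof}

Let \(\G\) be the drawing formed by these fifteen arcs. They are shortest paths, so two of them meet at most once, endpoints included. Every wheel in \(\D_X\) has its figure in \(\G\).

The \emph{prism drawing} consists of two triangles \(123\) and \(1'2'3'\), three vertical edges \(ii'\), and both diagonals in each of the three quadrilateral faces. Seen from any vertex, it is \(\G(\{j,j+2\})\).

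\begin{lem}\label{lem:prism}
\(\G\) is a prism drawing.
\end{lem}

\begin{proof}
Suppose that two wheels in \(\G\) share a spoke and both triangles along it. Go around each center from one apex to the other, away from the common spoke. Call the pair \emph{twisted} if the two remaining vertices appear in opposite orders. Given the first wheel, the possible second wheels differ by half twists about the core. For one of them no spokes cross and the orders agree. After more than one half twist, two spokes meet at least twice. Hence every twisted pair is homeomorphic to the pair in Proposition \ref{prp:est}(5). By Proposition \ref{prp:est}(4), \(\G\) has no twisted pair.

Fix a wheel with center \(w\). Among its arcs, the edge \(m_1m_4\) can cross only \(s_0,s_2,s_3,\rho_0\). It therefore lies in the pentagon, or crosses \(s_0\) alone, or crosses exactly two of \(s_2,s_3,\rho_0\). It does not cross \(s_2\) and \(s_3\), by Proposition \ref{prp:est}(2).

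Suppose that it crosses \(s_2\) and \(\rho_0\). The edges to \(m_4\) and \(m_2\) are then consecutive at \(m_1\), so \(m_2m_4\) is a rim arc of the wheel at \(m_1\). It crosses neither \(m_1m_4\) nor \(m_1m_0\), so it lies in the pentagon. The order at \(m_4\) is now \(w,m_0,m_2,m_1,m_3\), and the wheels at \(w\) and \(m_4\) are twisted. The case of \(s_3\) and \(\rho_0\) is symmetric. Hence \(\G = \G(J)\) for some \(J\).

By Proposition \ref{prp:est}(4) and (6), \(J \neq \emptyset\). Let \(j \in J\). If both or neither of \(j \pm 2\) lie in \(J\), the wheels at \(m_{j-1}\) and \(m_{j+1}\) are twisted. So each \(j \in J\) has exactly one of \(j \pm 2\) in \(J\). This forces \(J\) to have the form \(\{j,j+2\}\).
\end{proof}

The prism drawing contains nine \(\tN\)-figures. On the face \(122'1'\), let \(N^0\) have ears \(123\), \(1'2'3'\), let \(N^-\) have ears \(11'3'\), \(22'3\), and let \(N^+\) have ears \(11'3\), \(22'3'\). We use the same names for their images under the rotations of the prism. Define \(F \colon \T_2 \to \R\) as the maximum of \(r_\sigma\) over twelve figures: the six wheels, the three \(N^0\) and the three \(N^-\).

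\begin{prp}\label{prp:lower}
For a suitable marking, possibly reversing orientation, \(F(X) \le \diam(X)\).
\end{prp}

\begin{proof}
All edges of \(\G\) exceed \(1.67\). The nine edges other than the diagonals are rim arcs, so they are less than \(3.9\). By Proposition \ref{prp:est}(2), the flip of any side of a triangle in \(\G\) exceeds \(4.44\). Let \(\delta,\delta'\) be the diagonals of a face. Apply the arithmetic--geometric mean inequality in \eqref{eq:ptolemy}, and then \eqref{eq:flip} to the two triangles along \(\delta'\). This gives \(\delta\delta' > \delta'+4.44+1.67\), so every diagonal exceeds \(2.43\). We next prove two exclusions.

(a) \emph{No triangle of \(\D_X\) arises from a triangle of \(\G\) by flipping one side.} Otherwise Lemma \ref{lem:obtuse} applies with \(e < 4.27\) and \(e' > 4.44\). It gives \(\cosh L > 4.44+0.085 \cdot 3.44 > 4.69\).

(b) \emph{If \(c_1,c_2,e\) are disjoint edges of \(\G\), every arc other than \(e\) that avoids \(c_1 \cup c_2\) exceeds \(4.69\).} Otherwise \eqref{eq:cross} gives \(4c_1c_2 \le 3.69(e-1)\). Then \(e > 4\), so \(e\) is a diagonal, and \(c_1c_2 < 3.02\), so \(c_1,c_2\) are not. Hence \(e,c_1,c_2\) are the arcs \(s_0,\rho_1,\rho_4\) of a wheel. By \eqref{eq:seam} and the last inequalities, \(\rho_0 \ge 1+(e+1)/(c_1c_2-1) > 3.6\). The right side of Proposition \ref{prp:est}(3) is thus less than \(4.09\). By \eqref{eq:flip}, both \(s_1\rho_3\) and \(s_4\rho_2\) exceed \(4.22\), so the left side exceeds \(4.1\). This is a contradiction.

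Now let \(\tau\) have one of the figures
\[
Y_1 = \tY(11';2',3'), \qquad Y_2 = \tY(11';2',3), \qquad Y_3 = \tY(12;2',3).
\]
We claim that every \(4\)-simplex of \(\D_X\) containing \(\tau\) has its figure in \(\G\). It is filling by Lemmas \ref{lem:cofaces}(2) and \ref{lem:sep}, together with (a) and (b). The claim holds for wheels, so assume that it has type \(\tN\).

Its second ear has as base the core \(c\) of \(\tau\), and as opposite vertex an apex \(m\) of \(\tau\). The arcs from \(m\) to the ends of \(c\), outside the figure of \(\tau\), form a sequence with \(f_{n-1}+f_{n+1} = 2cf_n\). The ear has sides \(c,f_n,f_{n+1}\) for some \(n\). In each of our cases \(\G\) contains such a triangle, say with \(n = 0\). The cases \(n = \pm1\) are excluded by (a). The others contain an arc greater than \((2 \cdot 1.67-1) \cdot 4.27 > 4.69\). So the ear lies in \(\G\).

For each apex there remain two choices for the fourth vertex of the quadrilateral. Up to symmetry, the quadrilaterals that are not faces of the prism are the following.
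\begin{itemize}
\item For \(Y_1\), the quadrilateral \(2'31'1\). Its side from \(3\) to \(1'\) is not in \(\G\), and neither is the arc disjoint from it. By \eqref{eq:ptolemy}, its diagonal from \(1\) to \(3\) exceeds \((1.67 \cdot 2.43+2.43 \cdot 4.27+4.27)/3.9 > 4.69\).
\item For \(Y_2\), the quadrilateral \(2'3'1'1\). It contains the triangle \(11'3'\) with the side \(13'\) flipped, contrary to (a).
\item For \(Y_3\) with apex \(2'\), the quadrilateral \(2'123'\). Its diagonal from \(1\) to \(3'\) is not in \(\G\) and avoids \(23\) and \(1'2'\), contrary to (b).
\item For \(Y_3\) with apex \(3\), the quadrilaterals \(3211'\) and \(33'21\). They contain the triangle \(211'\) with \(21'\) flipped and the triangle \(133'\) with \(13'\) flipped, contrary to (a).
\end{itemize}
This proves the claim.

Each facet of a simplex in the cycle \(z_X\) is a facet of another simplex in \(z_X\). For a facet of type \(\tY\), that simplex has a different figure by Lemma \ref{lem:cofaces}(1). The wheel at \(1\) has the facets \(Y_3\) and \(Y_1\). The facet \(Y_3\) forces \(N^0\) to occur, and by symmetry all three \(N^0\) occur. The facet \(Y_1\) forces some \(N^-\) or \(N^+\) to occur. After a reflection we may assume that it is \(N^-\) on the face \(122'1'\). This figure has the facet \(\tY(11';2,3')\), a mirror image of \(Y_2\), which forces \(N^-\) on the face \(311'3'\). Repeating the argument gives the third \(N^-\). Thus all twelve figures occur in \(\D_X\).
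\end{proof}

\section{Application to Prism Surfaces}

\begin{lem}\label{lem:cycle}
We have \(\diam \le F\) on all of \(\T_2\).
\end{lem}

\begin{proof}
Let \(Z\) be the sum of all positively oriented simplices having one of the twelve figures. The sum is finite modulo \(\Gamma^2\), because \(r_\sigma\) is bounded on it. Up to rotations of the prism, the facets of type \(\tY\) and the figures containing them are as follows.
\[
\begin{array}{c|c|c}
\text{facet} & \text{figure with pivot } 1 & \text{figure with the other pivot}\\ \hline
\tY(12';2,1') & \text{wheel at } 1 & \text{wheel at } 2'\\
\tY(12;2',3) & \text{wheel at } 1 & N^0 \text{ on } 122'1'\\
\tY(13;3',2) & \text{wheel at } 1 & N^0 \text{ on } 311'3'\\
\tY(13';3,1') & \text{wheel at } 1 & \text{wheel at } 3'\\
\tY(11';2',3') & \text{wheel at } 1 & N^- \text{ on } 122'1'\\
\tY(11';2,3') & N^- \text{ on } 122'1' & N^- \text{ on } 311'3'
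\end{array}
\]
Each facet of type \(\tQ\) lies in one figure \(N^0\) and one figure \(N^-\), whose ears are on different pairs of sides. By Lemma \ref{lem:cofaces}, \(\partial Z = 0\), and Proposition \ref{prp:upper} applies.
\end{proof}

The prism surface \(X(l,\theta)\) carries a prism drawing whose vertical edges are the folded cuffs. Let \(v = \cosh l\) be the value of the vertical edges, \(t\) that of the sides of the two triangles, and \(\delta_\pm\) that of the diagonals \(i(i\pm1)'\). With \(k = (2v-1)/(2v-2)\), formula \eqref{eq:seam} gives
\begin{equation}\label{eq:prism}
t = k(v+\cosh\theta)-v, \qquad \delta_\pm = k\bigl(1+\cosh(l\pm\theta)\bigr)-1 .
\end{equation}
The wheels have Gram matrix \(G_W\), and \(N^0\) and \(N^-\) have Gram matrices \(G_N(-t)\) and \(G_N(\delta_-)\), where
\[
G_W = \begin{pmatrix}
1&-t&v&v&-t\\ -t&1&-\delta_-&t&t\\ v&-\delta_-&1&-v&t\\ v&t&-v&1&-\delta_+\\ -t&t&t&-\delta_+&1
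\end{pmatrix},\qquad
G_N(\varepsilon) = \begin{pmatrix}
1&t&\varepsilon&-t&-\varepsilon\\ t&1&v&\delta_+&t\\ \varepsilon&v&1&t&\delta_-\\ -t&\delta_+&t&1&v\\ -\varepsilon&t&\delta_-&v&1
\end{pmatrix}.
\]
The rows are indexed by \(\gamma_0,\ldots,\gamma_4\). With \(R\) as in \eqref{eq:R}, we obtain
\begin{equation}\label{eq:final}
\cosh F(X(l,\theta)) = \max\bigl\{R(G_W),\ R(G_N(-t)),\ R(G_N(\delta_-))\bigr\}.
\end{equation}

\begin{lem}\label{lem:value}
The infimum of \eqref{eq:final} lies strictly between \(4.67\) and \(4.69\).
\end{lem}

\begin{proof}
Take \(v = 2.08\) and \(\tanh\frac l2\tanh\frac\theta2 = \frac1{21}\). To six decimals, \(t = 2.444970\), \(\delta_+ = 3.977467\) and \(\delta_- = 3.113609\). The following pairs of vectors span positive planes. The last column is \(\max_i(2|\gamma_i^+|^2-1)\), rounded up.
\[
\begin{array}{c|c|c|c}
G_W & 100\gamma_0+87\gamma_2+60\gamma_3 & 50(\gamma_4-\gamma_1)+49\gamma_2-81\gamma_3 & 4.683\\
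G_N(-t) & \gamma_1+\gamma_3 & 20\gamma_0+8(\gamma_1-\gamma_3)-5(\gamma_2-\gamma_4) & 4.556\\
G_N(\delta_-) & \gamma_1+\gamma_3 & 2000\gamma_0+520(\gamma_1-\gamma_3)+677(\gamma_2-\gamma_4) & 4.689
\end{array}
\]
This proves the upper bound.

For the lower bound, apply \eqref{eq:bessel} to \(G_N(\delta_-)\). Take \((E_0,O_0) = (0,\gamma_0)\), and let \(E_i \pm O_i\) be \(\gamma_i,\gamma_{i+2}\) for \(i = 1,2\). With \(n = (0,14,9)\), \(n' = (11,6,7)\) and \(\mu = (183,309,222)\), we get
\begin{align*}
357\bigl(1+R(G_N(\delta_-))\bigr) &\ge 302+168v+216t+80\delta_++170\delta_-\\
&= 52-48v+k\bigl(250+216v+(250v+216)\cosh\theta-90\sinh l\sinh\theta\bigr).
\end{align*}
The last two terms in the parentheses add up to at least \(\sqrt{(250v+216)^2-8100(v^2-1)}\), which exceeds \(233v+232.8\). The right side is therefore at least
\[
401(v-1)+\frac{465.9}{v-1}+1160.3 > 2024.7 .
\]
Hence \(R(G_N(\delta_-)) > 4.671\) for all \((l,\theta)\).
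\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function \(F\) is strictly convex by Proposition \ref{prp:convex}. It bounds the lengths of a filling system of curves, so it is proper \cite{Kerckhoff}. Hence it has a unique minimum point \(X_*\). The six rotations of the prism preserve \(F\), so they act isometrically on the quotient sphere of \(X_*\). Cutting along the vertical edges shows that \(X_*\) is a prism surface. It corresponds to the unique minimum point of \eqref{eq:final}, and \(4.67 < \cosh F(X_*) < 4.69\) by Lemma \ref{lem:value}.

By Lemma \ref{lem:cycle}, \(\diam(X_*) \le F(X_*)\). Conversely, let \(X \in \T_2\) satisfy \(\diam(X) \le F(X_*)\). Proposition \ref{prp:lower} provides a marking for which
\[
F(X) \le \diam(X) \le F(X_*).
\]
Thus \(X\) is isometric to \(X_*\), and equality holds throughout.
\end{proof}

\end{document}
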